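# Action representability and the pentagon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that an action representable operadic variety of algebras with finitely many bilinear multiplications is term equivalent to the variety of Lie algebras (quasi-Lie algebras in characteristic 2) or to that of abelian algebras. Mancini proved this in characteristic different from 2 for the reduced types $(p,0)$ and $(0,q)$ and, over infinite fields, for the type $(1,1)$. The last case rests on a computer calculation. Our proof needs no computer and treats all reduced types and all fields at once.

## 1. Introduction

An *algebra* is a vector space over a field $\mathbb F$ with finitely many bilinear multiplications $*_1,\dots,*_n$. A variety $\mathcal V$ of algebras is *operadic* if it is defined by multilinear identities. As in [M], we exclude the variety $\{0\}$, so these identities have degree at least 2. The free algebras of $\mathcal V$ are graded by the degree in each generator.

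An algebra is *abelian* if all its products vanish, and $\mathsf{AbAlg}$ is the variety of abelian algebras. The variety $\mathsf{qLie}$ has one multiplication, subject to $xy=-yx$ and the Jacobi identity. It equals $\mathsf{Lie}$ when $\operatorname{char}\mathbb F\ne2$.

A *split extension* of $B$ by $X$ is an algebra $B\oplus X$ in $\mathcal V$ in which $B$ is a subalgebra and $X$ is an ideal. An *actor* of $X$ is an algebra $[X]$ representing the functor of split extensions by $X$. Explicitly, there is a split extension $[X]\oplus X$ with the following property: for every split extension $B\oplus X$ there is a unique homomorphism $\varphi\colon B\to[X]$, the *classifying map*, such that
$$\xi *_i b=\xi *_i\varphi(b),\qquad b*_i\xi=\varphi(b)*_i\xi\qquad(b\in B,\ \xi\in X,\ 1\le i\le n).$$
The variety is *action representable* if each of its algebras has an actor [BJK].

**Theorem.** *For an operadic variety $\mathcal V$ over any field, the following are equivalent.*

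1. *$\mathcal V$ is action representable.*
2. *Every abelian algebra has an actor in $\mathcal V$.*
3. *$\mathcal V$ is term equivalent to $\mathsf{AbAlg}$ or to $\mathsf{qLie}$.*

### Previous results

García-Martínez, Tsishyn, Van der Linden and Vienne [GTVV] treated one multiplication over an infinite field. To exclude a multiplication that is neither commutative nor anticommutative, they generate 224 polynomial equations in 16 unknowns by computer and show, also by computer, that these are inconsistent. They ask for a less computational proof, and about several multiplications [GTVV, §§6.5–6.6]. A related characterisation of Lie algebras by Dotsenko and García-Martínez [DG] also uses computer algebra.

For $\operatorname{char}\mathbb F\neq2$, Mancini [M] defines the *reduced type* $(p,q)$ of $\mathcal V$. Here $p$ and $q$ are the dimensions of the spaces of commutative and anticommutative bilinear operations. His main theorem [M, Theorem 6.14] is the equivalence of (1) and (3) in the following cases:

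- $p=0$ or $q=0$;
- $(p,q)=(1,1)$ and $\mathbb F$ is infinite.

His proof uses action accessibility, categories of interest and a partial algebra called the external weak actor. It argues separately for the different types, and for $(1,1)$ it invokes the computer-assisted theorem of [GTVV]. He records as open both a less computational proof of that case and the classification for the remaining types [M, Remarks 6.16 and 6.18].

### What is new

We replace this machinery, the separate treatment of the types and the computer calculation by one argument. Let $W$ be the space of bilinear operations of $\mathcal V$, and suppose that $m=\dim W$ is nonzero. Rebracketing defines an operator $T$ on $W\otimes W$, and we show:

- $T$ satisfies the pentagon equation, so $W$ has two invariant subspaces of consecutive dimensions;
- $m$ divides the square of the dimension of every invariant subspace.

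Hence $m=1$. The resulting theorem contains Mancini's, removes its restrictions on the type and on the field, and settles both problems just mentioned.

The proof is self-contained. Beyond basic linear algebra it uses only the Jordan–Hölder theorem. The test extensions in Lemmas 1 and 2 are adapted from [GTVV, §§2–3], and bases of left combs also occur in [DG]. The proof of Lemma 5 is the known construction of the counit of a solution of the pentagon equation, following Baaj–Skandalis [BS] and Davydov [D, §5]; see also [Mi]. The new ingredients are the use of the pentagon equation in this problem and the dimension count in Lemma 4.

## 2. Proof of the theorem

The implication (1)⇒(2) is trivial, and (3)⇒(1) is classical. Indeed, term equivalent varieties are isomorphic as categories. In $\mathsf{AbAlg}$ every actor is $0$. In $\mathsf{qLie}$ the actor of $X$ is $\operatorname{Der}(X)$: the Jacobi identity for the triples $(b,\xi,\xi')$ and $(b,b',\xi)$ says exactly that $b\mapsto(\xi\mapsto b\xi)$ is a homomorphism $B\to\operatorname{Der}(X)$.

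**From now on assume (2).** Let $W$ be the span of the elements $x*_iy$ and $y*_ix$ in the free algebra of $\mathcal V$ on $x,y$. Put $m=\dim W\le 2n$. (In Mancini's notation, $m=p+q$.) If $m=0$, then $\mathcal V$ consists of all abelian algebras, so assume $m\ge1$.

Each $a\in W$ defines a bilinear operation $\circ_a$ on the algebras of $\mathcal V$. Interchanging $x$ and $y$ gives a linear involution $a\mapsto\bar a$ of $W$, with $x\circ_{\bar a}y=y\circ_ax$. A subspace used as a subscript denotes a span. For example, $x\circ_U(y\circ_Wz)$ is spanned by the elements $x\circ_a(y\circ_bz)$ with $a\in U$ and $b\in W$.

### Two consequences of the existence of actors

A *comb* in the variables $x,y_1,\dots,y_k$ is an expression
$$(\cdots((x\circ_{a_1}y_{\pi(1)})\circ_{a_2}y_{\pi(2)})\cdots)\circ_{a_k}y_{\pi(k)},\qquad \pi\in S_k,\ a_i\in W.$$

**Lemma 1.** *Fix a basis of $W$. The combs whose $a_i$ all belong to this basis are linearly independent in the free algebra of $\mathcal V$.*

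Thus a linear combination of combs has a well-defined coefficient in $W^{\otimes k}$ for each order $\pi$ of the variables.

*Proof.* Let $X$ be the abelian algebra whose basis consists of the words $(a_1,j_1)\cdots(a_r,j_r)$, where $r\geq0$, the $a_i$ are basis elements of $W$, and the $j_i$ are distinct elements of $\{1,\dots,k\}$. For a basis element $a$, let $\rho_j(a)\in\operatorname{End}(X)$ append the letter $(a,j)$ to a word, with result $0$ if $j$ already occurs. Extend $\rho_j$ linearly to $W$.

Fix $j$. Make $\mathbb Fb\oplus X$ an algebra by taking both summands abelian and setting
$$\xi\circ_ab=\rho_j(a)\xi,\qquad b\circ_a\xi=\rho_j(\bar a)\xi$$
for $a=*_1,\dots,*_n$. The identities of $\mathcal V$ of degree 2 hold, because they are linear relations in $W$ and $\rho_j$ is linear. Those of higher degree hold because $\rho_j(a)\rho_j(a')=0$, so that all products of three elements vanish. We therefore have a split extension in $\mathcal V$.

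Let $h_j\in[X]$ be the image of $b$ under the classifying map. Then $\xi\circ_ah_j=\rho_j(a)\xi$ in the algebra $[X]\oplus X$ of $\mathcal V$, for every $j$. In this algebra, substitute the empty word for $x$ and $h_j$ for $y_j$. The combs become distinct basis elements of $X$. ∎

Let $P$ be the multilinear part of the free algebra on $x,y,z$. It is the sum of the subspaces
$$P_x=x\circ_W(y\circ_Wz),\qquad P_y=(x\circ_Wz)\circ_Wy,\qquad P_z=(x\circ_Wy)\circ_Wz,$$
where the index records the variable multiplied last. Since $\overline W=W$, permuting the variables permutes these subspaces. By Lemma 1 each is a copy of $W\otimes W$, with one factor for the inner operation and one for the outer operation.

**Lemma 2.** *$P$ is the direct sum of any two of $P_x,P_y,P_z$.*

*Proof.* Lemma 1 gives $P_y\cap P_z=0$. By symmetry it remains to show that $P_x\subseteq P_y+P_z$.

The monomials with a repeated variable, together with $x\circ_Wy$, $x\circ_Wz$, $P_y$ and $P_z$, span an ideal of the free algebra on $x,y,z$. The quotient is a split extension $B\oplus X$, where
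$$B=\mathbb Fy\oplus\mathbb Fz\oplus(y\circ_Wz),\qquad X=\mathbb Fx\oplus P/(P_y+P_z).$$
The ideal $X$ is abelian, so there is a classifying map $\varphi\colon B\to[X]$.

The subalgebra $\mathbb Fy$ annihilates $X$. Hence both $\varphi|_{\mathbb Fy}$ and $0$ classify the extension $\mathbb Fy\oplus X$, and uniqueness gives $\varphi(y)=0$. Likewise $\varphi(z)=0$. Since $y$ and $z$ generate $B$, we get $\varphi=0$, so $B$ annihilates $X$. In particular $P_x=x\circ_W(y\circ_Wz)$ vanishes in $P/(P_y+P_z)$. ∎

### The pentagon equation

Both $P_x$ and $P_z$ are complements of $P_y$. So there is a unique linear map $T\colon W\otimes W\to W\otimes W$, written $T(a\otimes b)=\sum a'\otimes b'$, such that
$$x\circ_a(y\circ_bz)\equiv\sum(x\circ_{a'}y)\circ_{b'}z\pmod{P_y},$$
and $T$ is invertible. To find the component in $P_y$, write the left side as $x\circ_a(z\circ_{\bar b}y)$ and apply the same formula with $y$ and $z$ interchanged. With $T(a\otimes\bar b)=\sum a''\otimes b''$, we obtain the following identity of $\mathcal V$:
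$$x\circ_a(y\circ_bz)=\sum(x\circ_{a'}y)\circ_{b'}z+\sum(x\circ_{a''}z)\circ_{b''}y.\tag{R}$$

Write $T_{ij}$ for $T$ acting on the factors $i$ and $j$ of $W^{\otimes3}$.

**Lemma 3.** $\;T_{23}T_{12}=T_{12}T_{13}T_{23}$.

*Proof.* Use (R) to expand $x\circ_a(y\circ_b(z\circ_ct))$ into combs in two ways. We display only the bracketings; the three operations, read from left to right, give the three tensor factors. Following the first sum in (R) at each step gives
$$x(y(zt))\xrightarrow{T_{12}}(xy)(zt)\xrightarrow{T_{23}}((xy)z)t,$$
$$x(y(zt))\xrightarrow{T_{23}}x((yz)t)\xrightarrow{T_{13}}(x(yz))t\xrightarrow{T_{12}}((xy)z)t.$$
At these five steps the second sum in (R) produces terms of the shapes
$$(x(zt))y,\qquad((xy)t)z,\qquad x((yt)z),\qquad(xt)(yz),\qquad((xz)y)t.$$
These expand into combs in which, respectively, $y$ is last, $z$ is last, $y$ is adjacent to $t$, $t$ is second, and $z$ is second. None has the order $x,y,z,t$.

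The coefficient of that order is therefore $T_{23}T_{12}(a\otimes b\otimes c)$ in one expansion and $T_{12}T_{13}T_{23}(a\otimes b\otimes c)$ in the other. They are equal by Lemma 1. ∎

### Invariant subspaces

Call a subspace $U\subseteq W$ *invariant* if $T(U\otimes W)\subseteq U\otimes W$.

**Lemma 4.** *If $U$ is invariant and $u=\dim U$, then $u^2=m\dim(U\cap\overline U)$. In particular, $m$ divides $u^2$.*

*Proof.* Consider the six subspaces in the first two rows of the following table. Each has dimension $um$.

| | in $P_x$ | in $P_y$ | in $P_z$ |
|---|---|---|---|
| first row | $x\circ_U(y\circ_Wz)$ | $(x\circ_Uz)\circ_Wy$ | $(x\circ_Uy)\circ_Wz$ |
| second row | $(y\circ_Uz)\circ_Wx$ | $y\circ_U(x\circ_Wz)$ | $(y\circ_Ux)\circ_Wz$ |
| dimension of the intersection | $u^2$ | $u^2$ | $m\dim(U\cap\overline U)$ |

To verify the last row, note that in $P_x$ and in $P_y$ one subspace restricts the outer operation and the other restricts the inner one. Their intersection is a copy of $(U\otimes W)\cap(W\otimes U)=U\otimes U$. In $P_z$ both restrict the inner operation, and their intersection is a copy of $(U\cap\overline U)\otimes W$.

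By (R) and the invariance of $U$, the first entry of the first row lies in the sum $M$ of the other two entries of that row. We have $\dim M=2um$, and any two of the three entries meet in $0$ by Lemma 2. So $M$ is the direct sum of *any* two entries of the first row. Interchanging $x$ and $y$ gives a subspace $M'$ that is the direct sum of any two entries of the second row.

Now compute $\dim(M\cap M')$ componentwise, first in $P=P_x\oplus P_y$ and then in $P=P_x\oplus P_z$. This gives
$$u^2+u^2=\dim(M\cap M')=u^2+m\dim(U\cap\overline U).\qquad∎$$

**Lemma 5.** *There are invariant subspaces $U'\subset U$ with $\dim U/U'=1$.*

*Proof.* Write $T=\sum_i f_i\otimes g_i$ with $f_i,g_i\in\operatorname{End}(W)$ and as few terms as possible. Then the $f_i$ form a basis of their span $L$, and the $g_i$ form a basis of their span $K$.

Lemma 3 can be written as $T_{12}T_{13}=T_{23}T_{12}T_{23}^{-1}$ or as $T_{13}T_{23}=T_{12}^{-1}T_{23}T_{12}$. That is,
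$$\sum_{i,j}f_if_j\otimes g_i\otimes g_j=\sum_if_i\otimes T(g_i\otimes1)T^{-1},\tag{A}$$
$$\sum_{i,j}f_i\otimes f_j\otimes g_ig_j=\sum_iT^{-1}(1\otimes f_i)T\otimes g_i.\tag{B}$$
Since the $g_i\otimes g_j$ are linearly independent, (A) shows that $f_if_j\in L$. Similarly, (B) shows that $g_ig_j\in K$. So $L\otimes K$ contains every positive power of $T$. As $T$ is invertible, the Cayley–Hamilton theorem gives $1\otimes1\in L\otimes K$. Hence $1\in L$ and $1\in K$.

Define a nonzero linear form $\varepsilon$ on $L$ by $1=\sum_i\varepsilon(f_i)g_i$. Applying $\varepsilon$ to the first factor of (A) gives
$$\sum_{i,j}\varepsilon(f_if_j)\,g_i\otimes g_j=T(1\otimes1)T^{-1}=1\otimes1=\sum_{i,j}\varepsilon(f_i)\varepsilon(f_j)\,g_i\otimes g_j.$$
Thus $\varepsilon$ is an algebra homomorphism, and $L/\ker\varepsilon$ is a one-dimensional $L$-module.

This module is a subquotient of the left $L$-module $\operatorname{End}(W)\cong W^{\oplus m}$. By the Jordan–Hölder theorem it is isomorphic to a composition factor $U/U'$ of $W$. Finally, $L$-submodules of $W$ are invariant, because $T\in L\otimes K$. ∎

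### End of the proof

By Lemmas 4 and 5, $m$ divides both $u^2$ and $(u-1)^2$ for some integer $u$. These numbers are coprime, so **$m=1$**.

All the multiplications are therefore scalar multiples of one of them, which we write as $xy$. Up to term equivalence we may assume that it is the only one. The involution of $W$ is a scalar $\eta=\pm1$, so $yx=\eta\,xy$. The operator $T$ is a nonzero scalar, and $T^2=T^3$ by Lemma 3, so $T=1$. Thus (R) reads
$$x(yz)=(xy)z+\eta\,(xz)y.\tag{J}$$

If $\eta=1$, add (J) to the identity obtained from it by interchanging $x$ and $y$. By commutativity the result is $2(xy)z=0$, and Lemma 1 forces $\operatorname{char}\mathbb F=2$. So $\eta=-1$ in every case. The multiplication is anticommutative, (J) is the Jacobi identity, and $\mathcal V\subseteq\mathsf{qLie}$.

For the reverse inclusion, let $\Phi(x,y_1,\dots,y_k)$ be a multilinear identity of $\mathcal V$. Anticommutativity puts each of its monomials in the form $\pm(\cdots((xv_1)v_2)\cdots)v_r$, where the $v_i$ are monomials. If some $v_i$ is a product, (J) replaces this expression by two of the same form with $r+1$ in place of $r$. Hence, modulo the identities of $\mathsf{qLie}$, the polynomial $\Phi$ is a linear combination of combs.

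This combination vanishes in $\mathcal V$, so its coefficients are zero by Lemma 1. Therefore $\Phi$ holds in $\mathsf{qLie}$, and $\mathcal V=\mathsf{qLie}$. This proves (2)⇒(3). ∎

## 3. Two complements

Neither remark is used in the proof above.

**Varieties that are not operadic.** Suppose that $\operatorname{char}\mathbb F\neq2$ and that $\mathcal V\ne\{0\}$ is defined by identities that are homogeneous in each variable. Over an infinite field every variety is so defined. Free algebras are still graded by the degree in each generator, and identities of degree 2 are equivalent to multilinear ones.

The proof therefore applies unchanged. It shows that a non-abelian $\mathcal V$ satisfying (2) is, up to term equivalence, a subvariety of $\mathsf{Lie}$ with no additional multilinear identity. Every nontrivial identity of Lie algebras has a nontrivial multilinear consequence [B, §4.2, Theorem 3], so this subvariety is $\mathsf{Lie}$. This gives a computer-free proof of the main theorem of [GTVV] in characteristic different from 2.

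**The number of multiplications must be finite.** Let $\operatorname{char}\mathbb F\ne2$. Consider graded Lie algebras $\mathfrak g=\bigoplus_{r\in\mathbb Q_{>0}}\mathfrak g_r$, with $[\mathfrak g_r,\mathfrak g_s]\subseteq\mathfrak g_{r+s}$, on which the multiplicative group $\mathbb Q_{>0}$ acts by automorphisms $\theta_s$ satisfying $\theta_s\mathfrak g_r=\mathfrak g_{sr}$. Such an object amounts to the vector space $\mathfrak g_1$ with the multiplications
$$x*_ty=[\theta_tx,\theta_{1-t}y],\qquad t\in\mathbb Q\cap(0,1),$$
subject to the multilinear identities that express the Lie axioms.

This variety is action representable. The actor of $\mathfrak g$ is the span of its homogeneous derivations of positive degree, with $\mathbb Q_{>0}$ acting by conjugation. However, the $*_t$ are linearly independent, as the free Lie algebra on the symbols $\theta_rx,\theta_ry$ shows. So the conclusion $\dim W\le1$ fails if infinitely many multiplications are allowed.
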